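\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.95cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\cA{{\cal A}}
\def\cH{{\cal H}}
\def\cM{{\cal M}}
\def\cT{{\cal T}}
\def\cX{{\cal X}}
\def\dd{{\textup d}}
\def\one{{\bf 1}}
\def\sS{{\sf S}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The classical restrictions of Heisenberg and other\\ sign-free equilibrium states are weak Gibbs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
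\begin{minipage}{0.9\textwidth}\small
\noindent{\bf Abstract.} Large deviations for equilibrium states of quantum spin systems are well understood in one dimension and in perturbative regimes, but not at low temperature in higher dimension. We prove the large deviation principle, in every dimension and at every positive temperature, for the observables that are diagonal in a basis in which the Hamiltonian is sign-free and has no kinetic constraints. This covers the Heisenberg ferromagnet and antiferromagnet, the XYZ models and lattice bosons with bounded occupation numbers, including their ordered phases. We show that the logarithms of the diagonal entries of the finite-volume Gibbs matrices are asymptotically additive. A completeness argument of Cuneo then yields one continuous potential for which the measured spins of every equilibrium state are weak Gibbs. The equilibrium measures of this potential are exactly the classical restrictions of the quantum equilibrium states.
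\end{minipage}
\end{center}

\section{Introduction}

Let $\cA$ be a finite set with $q$ elements, and let $\Omega=\cA^{\zz^d}$, $d\geq1$, with the shifts $(T^x\sigma)_y=\sigma_{x+y}$. For a real continuous function $f\in C(\Omega)$, we put
\[
S_Lf=\sum_{x\in Q_L}f\circ T^x,\qquad Q_L=\{0,\dots,L-1\}^d .
\]
The topological pressure of $f$ is $P(f)=\max_\nu(h(\nu)+\nu(f))$, where $\nu$ runs over the invariant probability measures and $h$ is the entropy per site. The maximizers are the {\em equilibrium measures} of $f$.

A quantum spin system assigns to each finite $\Lambda\subset\zz^d$ the Hilbert space $\cH_\Lambda=\ell^2(\cA^\Lambda)$, with basis $|\sigma\rangle$, $\sigma\in\cA^\Lambda$. Matrices are always written in this basis, and functions of finitely many spins are identified with diagonal operators. We fix an inverse temperature $\beta>0$ and a translation-invariant interaction $\Phi$ of finite range, with Hamiltonians $H_\Lambda=\sum_{Y\subset\Lambda}\Phi(Y)$. An {\em equilibrium state} is a translation-invariant KMS state for these data (see \cite[Section 6.2]{BR}). Measuring all spins in a state $\omega$ gives a probability measure $\mu_\omega$ on $\Omega$, the {\em classical restriction} of $\omega$:
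\[
\mu_\omega(\sigma_\Lambda)=\omega\big(|\sigma_\Lambda\rangle\langle\sigma_\Lambda|\big).
\]

Do macroscopic observables obey a large deviation principle (LDP) in the state $\omega$? For classical systems they do, because a boundary term of norm $O(L^{d-1})$ changes every probability by a factor $e^{O(L^{d-1})}$. This argument breaks down when the boundary term does not commute with the Hamiltonian. The question was raised in \cite{NR,LRB}. It has been answered at high temperature \cite{NR,LRB}, in one dimension \cite{Og}, and for weak perturbations of a product ground state \cite{DMNS}. Ogata and Rey-Bellet \cite{ORB} single out low temperatures in dimension $d>1$ as the regime where the available boundary estimates do not suffice. To our knowledge, the problem has remained open there even for the order parameter of the Heisenberg antiferromagnet. We solve it for diagonal observables in the following class of models.

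\begin{definition}\label{def:main}
Join two distinct configurations $a,b\in\cA^\Lambda$ by an edge if $\langle b|H_\Lambda|a\rangle\neq0$, and call the connected components of this graph the {\em sectors} of $\Lambda$. The interaction $\Phi$ is
\begin{enumerate}
\item[(i)] {\em sign-free} if the off-diagonal entries of every $\Phi(Y)$ are real and non-positive;
\item[(ii)] {\em unconstrained} if there are an integer $r$ and an integer-valued metric $\varrho$ on $\cA$ with the following properties. Every $Y$ with $\Phi(Y)\neq0$ fits in a translate of $Q_r$, and the sectors of $Q_r$ are equidistant for $D(a,b)=\sum_x\varrho(a_x,b_x)$:
\begin{equation}\label{eq:equi}
D(a,\Sigma)=D(b,\Sigma)\quad\text{whenever $\Sigma$ is a sector and $a,b$ lie in a common sector.}
\end{equation}
\end{enumerate}
\end{definition}

Sign-free Hamiltonians are also called stoquastic \cite{BDOT}. Condition (ii) holds if there is only one sector, or if the sectors are the level sets of the particle number or of its parity. It puts no restriction on the diagonal part of $\Phi$ or on the size of the couplings. Examples are given in Section~\ref{sec:examples}. Our main result is the following.

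\begin{theorem}\label{th:main}
Let $\Phi$ be sign-free and unconstrained, and let $\beta>0$. There exists $f\in C(\Omega)$, with $P(f)=0$, such that every equilibrium state $\omega$ satisfies
\begin{equation}\label{eq:wg}
\lim_{L\to\infty}\frac1{L^d}\sup_{\sigma\in\Omega}\big|\log\mu_\omega(\sigma_{Q_L})-S_Lf(\sigma)\big|=0.
\end{equation}
Moreover, the equilibrium measures of $f$ are exactly the classical restrictions of the equilibrium states.
\end{theorem}

Relation \eqref{eq:wg} says that $\mu_\omega$ is a {\em weak Gibbs measure} for $f$ in the sense of \cite{Yu}. It makes the classical theory available.

\begin{corollary}\label{cor:ldp}
Under the same assumptions, let $\omega$ be an equilibrium state and let $\phi\in C(\Omega)$. The laws of $L^{-d}S_L\phi$ under $\mu_\omega$ satisfy the LDP with speed $L^d$ and rate function
\begin{equation}\label{eq:rate}
I_\phi(a)=\sup_{t\in\rr}\big(ta-P(f+t\phi)\big).
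\end{equation}
This function vanishes exactly at the expectations of $\phi$ in the equilibrium states.
\end{corollary}

\begin{corollary}\label{cor:heis}
Consider the nearest-neighbor Heisenberg model $H=-J\sum_{\langle xy\rangle}\sS_x\cdot\sS_y$ on $\zz^d$, with any $J\in\rr$, any spin $s$ and any $\beta>0$, and let $\mathbf n$ be a unit vector. In every periodic KMS state, the LDP holds for the averages over $Q_L$ of any periodic family of local functions of the variables $\mathbf n\cdot\sS_x$. This includes the staggered magnetization and, for $s=\frac12$, every one-site observable.
\end{corollary}

The potential $f$ comes from the idea of Cuneo \cite{Cu}: better and better additive approximations of a sequence of functions form a Cauchy sequence modulo coboundaries, and the limit is an exact additive representative. This is well suited to our problem, since we have neither a formula for $f$ nor a convergent expansion. What has to be supplied is a boundary estimate valid at all temperatures (Proposition~\ref{prop:stab}). We obtain it by following each imaginary-time path of a perturbed system with a nearby path of the unperturbed one.

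We do not solve the problem for arbitrary interactions. Nothing is claimed for models with a sign problem or with kinetic constraints, and for non-diagonal observables we only have the partial result of Section~\ref{sec:nondiag}.

Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:main}. In Section~\ref{sec:ld}, we compare it with earlier work, derive the two corollaries and check the assumptions on standard models. Section~\ref{sec:further} gives an extension beyond the diagonal and two open questions.

\section{Proof of the main result}\label{sec:proof}

Throughout, $\Phi$ is sign-free and unconstrained. The letter $C$ stands for constants that depend only on $d$, $\Phi$, $\beta$, $r$ and $\varrho$.

\subsection{Asymptotically additive sequences}

The next statement is \cite[Theorem 1.2]{Cu} for an action of $\zz^d$ (see \cite{BI} for amenable groups). We include the argument of \cite{Cu} for completeness.

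\begin{proposition}\label{prop:cuneo}
Let $(g_L)_{L\geq1}\subset C(\Omega)$ satisfy
\begin{equation}\label{eq:aa}
\inf_{\phi\in C(\Omega)}\limsup_{L\to\infty}L^{-d}\|g_L-S_L\phi\|_\infty=0.
\end{equation}
Then $\|g_L-S_Lf_0\|_\infty=o(L^d)$ for some $f_0\in C(\Omega)$.
\end{proposition}

\begin{proof}
Take the quotient of $C(\Omega)$ by the closed linear span of the functions $\psi-\psi\circ T^x$. This is a Banach space, and we denote the norm of the class of $\phi$ by $\|\phi\|_*$. The function $L^{-d}S_L\phi$ lies in the class of $\phi$, while $\|S_L(\psi-\psi\circ T^x)\|_\infty=O(L^{d-1})$. Hence
\begin{equation}\label{eq:norm}
\lim_{L\to\infty}L^{-d}\|S_L\phi\|_\infty=\|\phi\|_*.
\end{equation}
Choose $\phi_k$ for which the upper limit in \eqref{eq:aa} is at most $1/k$. By \eqref{eq:norm}, $\|\phi_k-\phi_l\|_*\leq1/k+1/l$, so there is $f_0$ with $\|\phi_k-f_0\|_*\to0$. By \eqref{eq:norm} again, $\limsup_LL^{-d}\|g_L-S_Lf_0\|_\infty\leq1/k+\|\phi_k-f_0\|_*$ for every $k$.
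\end{proof}

\subsection{Stability under sparse perturbations}

We write $A\preceq A'$ for the entrywise order on real matrices and vectors. If $A\preceq A'$ and the off-diagonal entries of $A$ are non-negative, then $0\preceq e^A\preceq e^{A'}$.

We call the translates of $Q_r$ {\em tiles}, and let $n_Y$ be the number of tiles containing $Y$. For a tile $X$, put
\[
K_X=c\,\one-\frac\beta2\sum_{Y\subset X}\frac{\Phi(Y)}{n_Y},\qquad c=1+\frac\beta2\sum_{Y\subset Q_r}\|\Phi(Y)\|.
\]
This matrix is symmetric, has non-negative entries, and has norm at most $2c$. Its non-zero off-diagonal entries are those of $H_X$, since no cancellations can occur. Formally, the sum of all $K_X$ is $-\frac\beta2H$ plus a constant.

Let $\Lambda=Q_L$ with $L\geq r$, let $V=L^d$, and let $\cX$ be the set of tiles that meet $\Lambda$. For $X\in\cX$, let $W_X$ be the operator on $\cH_{X\cap\Lambda}$ all of whose entries equal $2c$. Given a partition $\cX=\cX_0\sqcup\cX_1$ such that the tiles of $\cX_0$ are contained in $\Lambda$, put
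\begin{equation}\label{eq:KW}
K=\sum_{X\in\cX_0}K_X,\qquad W=\sum_{X\in\cX_1}W_X.
\end{equation}

\begin{proposition}\label{prop:stab}
For every $\varepsilon>0$ there is $\delta>0$ such that, for every $L\geq r$, every partition with $|\cX_1|\leq\delta V$ and every vector $v\succeq0$ in $\cH_\Lambda$,
\begin{equation}\label{eq:stab}
\|e^{K+W}v\|\leq2e^{\varepsilon V}\|e^Kv\|.
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: histories.} We use the Poisson representation of the exponential \cite{Gi,AN}. A {\em move} is a triple $(X,a,b)$ with $X\in\cX$ and $a,b\in\cA^{X\cap\Lambda}$. Its weight is $\langle b|K_X|a\rangle$ if $X\in\cX_0$. If $X\in\cX_1$, its weight is $2c$ and we call it {\em foreign}. Moves of weight zero are ignored. The other weights lie in $[\kappa,2c]$ for a constant $\kappa\in(0,1]$, and their sum $m$ is at most $CV$.

An {\em event} is a move together with a time in $(0,1)$, and a {\em history} is a finite set of events. Let $\lambda$ be $e^m$ times the law of the Poisson process in which each move occurs at a rate equal to its weight. Thus, as a function of its chronologically ordered times, a history has $\lambda$-density equal to the product of its weights. It follows from this description that, for measurable $F\geq0$,
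\begin{equation}\label{eq:minlos}
\int\sum_{z\subset w}F(w\setminus z,z)\,\lambda(\dd w)=\iint F(u,z)\,\lambda(\dd u)\lambda(\dd z).
\end{equation}

A history {\em leads} from $\sigma$ to $\tau$ if, when its events are performed in order starting from $\sigma$, each $(X,a,b)$ finds $a$ on $X\cap\Lambda$ and replaces it with $b$, and the final configuration is $\tau$. Expanding the exponential shows that $\langle\tau|e^{K+W}|\sigma\rangle$ is the $\lambda$-measure of the histories leading from $\sigma$ to $\tau$. Similarly, $\langle\tau|e^K|\sigma\rangle$ is the measure of those among them that contain no foreign event.

\smallskip
{\em Step 2: regular histories.} Write the events of a history as $(X_j,a_j,b_j,t_j)$. The {\em gap} $\gamma_j$ is the time from $t_j$ to the next event whose tile meets $X_j\cap\Lambda$, or $1-t_j$ if there is no such event. Put $\chi_j=1+\log(1/\gamma_j)\geq1$. For $\delta\in(0,1)$, let $G$ be the set of histories such that
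\begin{equation}\label{eq:G}
\sum_j\chi_j\leq C_1V,\qquad \#\{\text{foreign events}\}\leq\frac{C_1V}{\log(1/\delta)}.
\end{equation}
We claim that $C_1$ can be chosen, independently of $\delta$ and $L$, so that $\lambda(G^c)\leq q^{-V}$ whenever $|\cX_1|\leq\delta V$.

For $x\in\Lambda$, let $s_1<\dots<s_k$ be the times of the events whose tile contains $x$. Put $s_{k+1}=1$ and $F_x=\prod_{i=1}^k\big(e/(s_{i+1}-s_i)\big)$. All factors are at least $1$, so $\exp\sum_j\chi_j\leq\prod_xF_x$. Under the Poisson law, the $s_i$ form a Poisson process of some rate $\rho\leq C$, and the Dirichlet integral gives
\[
{\mathbb E}F_x^{1/2}=e^{-\rho}\sum_{k\geq0}\frac{(\rho\sqrt{e\pi})^k}{\Gamma(1+k/2)}\leq C.
\]
Distinct sites that are congruent modulo $r$ never share a tile, so the corresponding $F_x$ are independent. H\"older's inequality over the $r^d$ congruence classes now yields
\[
\int\exp\Big(\frac1{2r^d}\sum_j\chi_j\Big)\dd\lambda\leq e^{CV}.
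\]
Also, $\int\delta^{-\#\{\text{foreign events}\}}\dd\lambda\leq\exp(m+C|\cX_1|/\delta)\leq e^{CV}$. The claim follows from Markov's inequality.

\smallskip
{\em Step 3: the shadow path.} Fix $\eta\in(0,\frac14)$ and put $\zeta=\eta\log(1/\eta)$. Define
\[
\theta_1=\eta,\qquad\theta_{i+1}=\exp(-\theta_i^{-2}),\qquad i_0=\lceil1/\eta\rceil,\qquad\delta=\theta_{i_0+1}.
\]
Let $w\in G$ lead from $\sigma$ to $\tau$ along the path $(\xi_t)_{0\leq t\leq1}$. By \eqref{eq:G}, there is a first index $i\leq i_0$ such that
\begin{equation}\label{eq:pigeon}
\sum_{j:\ \theta_{i+1}\leq\gamma_j<\theta_i}\chi_j\leq C_1\eta V.
\end{equation}
We {\em discard} the foreign events and the events with $\gamma_j<\theta_{i+1}$. The latter have $\chi_j\geq\theta_i^{-2}$, and $\log(1/\delta)\geq\theta_i^{-2}$. So by \eqref{eq:G}, at most $2C_1\theta_i^2V$ events are discarded.

We now build a second path $\xi'$, in the spirit of the basic coupling of particle systems \cite{Li}. It starts at $\sigma$ and can change only at the times of the events that are not discarded. At such a time $t_j$, let $a'$ be the current restriction of $\xi'$ to $X_j$.
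\begin{itemize}
\item If $a'=a_j$, we replace it with $b_j$ and say that the event is {\em copied}.
\item If $a'\neq a_j$, we replace it with a configuration $b'$ of the sector of $a'$ that is closest to $b_j$, breaking ties by a fixed rule. We say that the event is {\em rerouted}.
\end{itemize}
Since $a_j$ and $b_j$ lie in one sector, \eqref{eq:equi} gives $D(b_j,b')\leq D(a_j,a')$ in the second case. Therefore $D_t=D(\xi_t,\xi'_t)$ increases only at discarded events, by at most $C$ each time. Its total increase is at most $\Delta=C\theta_i^2V$. As $D_0=0$, the same bound holds for $\sup_tD_t$ and for the total decrease.

Consider a rerouted event. If $b'=b_j$, then $D_t$ drops by at least $1$, and this happens at most $\Delta$ times. Otherwise, $\xi$ and $\xi'$ differ at some site $x_j\in X_j$ throughout the interval $(t_j,t_j+\gamma_j)$. The segments $\{x_j\}\times(t_j,t_j+\gamma_j)$ are pairwise disjoint, so their total length is at most $\int_0^1D_t\,\dd t\leq\Delta$. Hence the gaps of the rerouted events add up to at most $2\Delta$.

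It follows that at most $2\Delta/\theta_i\leq C\theta_iV$ rerouted events have $\gamma_j\geq\theta_i$, and each of them has $\chi_j\leq1+\log(1/\theta_i)$. All other rerouted events are counted in \eqref{eq:pigeon}. Since $\theta_i\leq\eta$, we conclude that
\begin{equation}\label{eq:cost}
\sum_{j\text{ rerouted}}\chi_j\leq C\zeta V,\qquad\#\{\text{events not copied}\}\leq C\eta V,\qquad D(\tau,\xi'_1)\leq C\eta V.
\end{equation}

\smallskip
{\em Step 4: from the shadow path to histories.} For each rerouted event, fix a shortest path from $a'$ to $b'$ in their sector. It consists of $k_j\leq k_0:=q^{r^d}$ non-foreign moves on the tile $X_j$. Let $R(w)$ be the set of histories obtained by placing, for every rerouted $j$, these $k_j$ moves in their order at arbitrary times in $(t_j,t_j+\gamma_j)$.

Two events of $w$ whose tiles intersect in $\Lambda$ have disjoint intervals $(t_j,t_j+\gamma_j)$. This has two consequences. First, by \eqref{eq:cost},
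\begin{equation}\label{eq:R}
\lambda(R(w))\geq\prod_{j\text{ rerouted}}\frac{(\kappa\gamma_j)^{k_0}}{k_0!}\geq e^{-C\zeta V}.
\end{equation}
Second, if $u\subset w$ is the set of copied events and $y\in R(w)$, then $u\cup y$ leads from $\sigma$ to $\xi'_1$ and contains no foreign event. By \eqref{eq:G} and \eqref{eq:cost}, there is $M=C\eta V$ such that
\[
|u|\leq C_1V,\qquad|w\setminus u|\leq M,\qquad|y|\leq M,\qquad D(\tau,\xi_1')\leq M.
\]

\smallskip
{\em Step 5: counting.} Let $G_{\sigma\tau}$ be the set of $w\in G$ that lead from $\sigma$ to $\tau$. Let $\cT$ be the set of histories without foreign events that lead from $\sigma$ to some $\tau'$ with $D(\tau,\tau')\leq M$. By Step 4 and two applications of \eqref{eq:minlos},
\begin{align*}
e^{-C\zeta V}\lambda(G_{\sigma\tau})&\leq\int_{G_{\sigma\tau}}\lambda(R(w))\,\lambda(\dd w)\\
&\leq\lambda\{z:|z|\leq M\}\iint\one\big[\,|u|\leq C_1V,\ |y|\leq M,\ u\cup y\in\cT\,\big]\,\lambda(\dd u)\lambda(\dd y)\\
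&=\lambda\{z:|z|\leq M\}\int_\cT\#\{y\subset w':|y|\leq M,\ |w'\setminus y|\leq C_1V\}\,\lambda(\dd w').
\end{align*}
The first factor is at most $\eta^{-M}\int\eta^{|z|}\lambda(\dd z)=\eta^{-M}e^{\eta m}$. The last integrand is at most $\eta^{-M}(1+\eta)^{C_1V+M}$. Both bounds are at most $e^{C\zeta V}$, so $\lambda(G_{\sigma\tau})\leq e^{C\zeta V}\lambda(\cT)$.

Let $N$ be the matrix with entries $\one[D(\tau,\tau')\leq M]$, so that $\lambda(\cT)=\langle\tau|Ne^K|\sigma\rangle$. We have proved that
\[
e^{K+W}\preceq e^{C\zeta V}Ne^K+E,
\]
where $E\succeq0$ is the contribution of $G^c$. Each column of $E$ has sum at most $q^{-V}$, so $\|E\|\leq1$. The matrix $N$ is symmetric, so its norm is bounded by its largest row sum:
\[
\|N\|\leq\eta^{-M}\max_\tau\sum_{\tau'}\eta^{D(\tau,\tau')}\leq\eta^{-M}(1+q\eta)^V\leq e^{C\zeta V}.
\]
Finally, $\|v\|\leq\|e^Kv\|$ because $\one\preceq e^K$ and $v\succeq0$. This gives \eqref{eq:stab} with $\varepsilon=C\zeta$, which tends to $0$ with $\eta$.
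\end{proof}

\begin{remark}
The shadow path need not end at $\tau$. If the particle number is conserved, correcting its endpoint could require transport over long distances. No correction is needed, because a diagonal entry $\langle\sigma|e^{2K}|\sigma\rangle$ is the squared norm of $e^K|\sigma\rangle$, and a small error in the endpoint only costs the factor $\|N\|$.
\end{remark}

\subsection{Construction of the potential}

Put $K_\Lambda=\sum_{X\subset\Lambda}K_X$ and $W_\partial=\sum_{X\in\cX,\,X\not\subset\Lambda}W_X$, and define
\[
g_L(\sigma)=\log\langle\sigma_\Lambda|e^{2K_\Lambda}|\sigma_\Lambda\rangle,\qquad
\overline g_L(\sigma)=\log\langle\sigma_\Lambda|e^{2(K_\Lambda+W_\partial)}|\sigma_\Lambda\rangle,\qquad Z_L=\tr e^{2K_\Lambda}.
\]
Note that $0\leq g_L\leq CL^d$.

\begin{lemma}\label{lem:pot}
There is $f\in C(\Omega)$ with $P(f)=0$ such that both $g_L-\log Z_L$ and $\overline g_L-\log Z_L$ are equal to $S_Lf+o(L^d)$, uniformly on $\Omega$.
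\end{lemma}

\begin{proof}
Let $r\leq\ell\leq L$ and $x_0\in Q_\ell$. Call {\em cells} the cubes $x+Q_\ell$, $x\in x_0+\ell\zz^d$, that are contained in $\Lambda$. Let $\cX_0$ consist of the tiles contained in a cell. Then $|\cX_1|\leq C(1/\ell+\ell/L)V$, and the operators \eqref{eq:KW} satisfy
\[
K\preceq K_\Lambda\preceq K_\Lambda+W_\partial\preceq K+W.
\]
The operator $e^{2K}$ is a tensor product over the cells. Given $\varepsilon>0$, take $\ell$ large and then $L$ large. Proposition~\ref{prop:stab}, applied to $v=|\sigma_\Lambda\rangle$, gives
\[
\sum_{\text{cells }x+Q_\ell}g_\ell\circ T^x\ \leq\ g_L\ \leq\ \overline g_L\ \leq\sum_{\text{cells }x+Q_\ell}g_\ell\circ T^x+2\varepsilon V+2\log2.
\]
The average of the sum over $x_0\in Q_\ell$ differs from $S_L(\ell^{-d}g_\ell)$ by at most $C\ell L^{d-1}$. Hence $(g_L)$ satisfies \eqref{eq:aa}, and $\|\overline g_L-g_L\|_\infty=o(L^d)$.

Let $f_0$ be given by Proposition~\ref{prop:cuneo}. Since $Z_L=\sum_{\sigma\in\cA^\Lambda}e^{g_L(\sigma)}$, the classical variational principle \cite{Ru} shows that $L^{-d}\log Z_L\to P(f_0)$. We take $f=f_0-P(f_0)$.
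\end{proof}

\subsection{Passage to infinite volume}

Let $\Gamma$ be a finite set containing all tiles of $\cX$. We consider operators on $\cH_\Gamma$ of the form
\begin{equation}\label{eq:A}
A=2K_\Lambda+2U+A',\qquad U=\sum_{X\in\cX,\,X\not\subset\Lambda}K_X,
\end{equation}
where $A'$ is real and symmetric, acts on $\Gamma\setminus\Lambda$, and has non-negative off-diagonal entries. The operator $-\beta H_\Gamma$ is of this form, because every tile that contains a set $Y$ meeting $\Lambda$ belongs to $\cX$.

\begin{lemma}\label{lem:finite}
The state $\rho=e^A/\tr e^A$ satisfies, for every $v\succeq0$ in $\cH_\Lambda$,
\begin{equation}\label{eq:sandwich}
e^{-CL^{d-1}}\frac{\|e^{K_\Lambda}v\|^2}{Z_L}\leq\rho\big(|v\rangle\langle v|\big)\leq\frac{\|e^{K_\Lambda+W_\partial}v\|^2}{Z_L}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z'$ be the trace of $e^{A'}$ on $\cH_{\Gamma\setminus\Lambda}$. Since $U\succeq0$ and $\|U\|\leq CL^{d-1}$, we have
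\[
\tr\big(|v\rangle\langle v|e^A\big)\geq\|e^{K_\Lambda}v\|^2Z',\qquad Z_LZ'\leq\tr e^A\leq e^{CL^{d-1}}Z_LZ'.
\]
This proves the lower bound.

For the upper bound, write each term of $U$ as $K_X=\sum_{a,b}|b\rangle\langle a|\otimes B_X^{ba}$, where $a,b\in\cA^{X\cap\Lambda}$ and $\|B_X^{ba}\|\leq2c$. Expand $\tr(|v\rangle\langle v|e^A)$ in the Dyson series in $U$. Each integrand of order $n$ is a non-negative factor coming from $\Lambda$, times a trace
\[
\tr\big(e^{s_0A'}B_1e^{s_1A'}\cdots B_ne^{s_nA'}\big),\qquad s_i\geq0,\quad\sum_i s_i=1,
\]
where the $B_i$ are among the $B_X^{ba}$. By H\"older's inequality for traces, this trace has modulus at most $(2c)^nZ'$. After inserting this bound, the series sums to $\langle v|e^{2(K_\Lambda+W_\partial)}|v\rangle Z'$.
\end{proof}

An equilibrium state is not given to us as a limit of such states. We get around this by a convexity argument with tangent functionals, of the kind developed in \cite{Is}.

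Let $\phi$ be a function of finitely many spins. Let $F_\Lambda$ be the sum of its translates that depend only on the spins in $\Lambda$, and put $p_L(t)=L^{-d}\log\tr e^{-\beta H_\Lambda+tF_\Lambda}$. We use the following standard consequences of the quantum variational principle \cite[Theorems 6.2.40 and 6.2.42]{BR}. The equilibrium states form a non-empty compact convex set, the functions $p_L$ converge to a convex function $p$, and
\begin{equation}\label{eq:tangent}
p'(0+)=\max\{\omega(\phi):\omega\text{ is an equilibrium state}\}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:wg}]
Let $\cM$ be the set of invariant probability measures $\nu$ on $\Omega$ such that
\begin{equation}\label{eq:M}
e^{-CL^{d-1}}\frac{e^{g_L(\sigma)}}{Z_L}\leq\nu(\sigma_{Q_L})\leq\frac{e^{\overline g_L(\sigma)}}{Z_L},\qquad L\geq r,\ \sigma\in\Omega,
\end{equation}
with $C$ as in \eqref{eq:sandwich}. By Lemma~\ref{lem:pot}, it suffices to show that $\mu_\omega\in\cM$. The set $\cM$ is compact and convex. By the Hahn--Banach theorem, it is enough to find, for each $\phi$ as above, some $\nu\in\cM$ with $\nu(\phi)\geq\omega(\phi)$.

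Let $t>0$. For large $n$, take the classical restriction of the state proportional to $\exp(-\beta H_{Q_n}+tF_{Q_n})$, extend it arbitrarily outside $Q_n$, and average its images under $T^x$, $x\in Q_n$. Let $\nu_t$ be a limit point of these averages as $n\to\infty$. It is an invariant measure. By convexity, $p_n'(t)\geq(p_n(t)-p_n(0))/t$, and therefore
\[
\nu_t(\phi)\geq\frac{p(t)-p(0)}t\geq p'(0+)\geq\omega(\phi).
\]

Now fix $L$, and let $\Lambda$ be a translate of $Q_L$ lying well inside $Q_n$. The terms of $tF_{Q_n}$ that do not involve $\Lambda$ can be included in $A'$. The remaining terms form a diagonal operator of norm at most $tC_{L,\phi}$, and removing them changes each entry of the exponential by a factor at most $e^{tC_{L,\phi}}$. By Lemma~\ref{lem:finite}, $\nu_t$ thus satisfies \eqref{eq:M} up to the factor $e^{2tC_{L,\phi}}$. Any limit point $\nu$ of $\nu_t$ as $t\downarrow0$ belongs to $\cM$ and satisfies $\nu(\phi)\geq\omega(\phi)$.
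\end{proof}

\subsection{Identification of the equilibrium measures}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Integrating \eqref{eq:wg} against $\mu_\omega$ gives $h(\mu_\omega)+\mu_\omega(f)=0=P(f)$. So $\mu_\omega$ is an equilibrium measure of $f$.

Conversely, let $\nu$ be an equilibrium measure of $f$. The classical restrictions of the equilibrium states form a compact convex set. By \eqref{eq:tangent} and the Hahn--Banach theorem, it suffices to prove that $\nu(\phi)\leq p'(0+)$ for every $\phi$ depending on finitely many spins.

Write $A=2K_\Lambda$ and $F=F_\Lambda$, and let $s>0$ and $n\geq2$. H\"older's inequality, applied to the positive operators $e^{A/2n}e^{sF/n}e^{A/2n}$ and $e^{(1-1/n)A}$, gives
\begin{equation}\label{eq:holder}
\Big(\frac{\tr(e^{sF/n}e^A)}{Z_L}\Big)^n\leq\frac{\tr\big((e^{sF/n}e^{A/n})^n\big)}{Z_L}.
\end{equation}
Represent $e^A$ by histories $w$ as in Step 1 above, with doubled weights and no foreign moves. The trace on the right of \eqref{eq:holder} is then the integral of $\exp\big(\frac sn\sum_{k=1}^nF(\xi_{k/n})\big)$ over the closed paths $\xi$. Each event changes $F$ by at most a constant $c_\phi$, so
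\[
\frac1n\sum_{k=1}^nF(\xi_{k/n})\leq\int_0^1F(\xi_t)\,\dd t+\frac{c_\phi|w|}n.
\]
With $\alpha=e^{c_\phi s/n}$, that trace is therefore at most
\[
\tr e^{\alpha A+sF}\leq e^{(\alpha-1)\|A\|}\tr e^{A+sF}.
\]
The operator $A+\beta H_\Lambda$ is within $O(L^{d-1})$ of a multiple of the identity. We take logarithms in \eqref{eq:holder}, divide by $L^d$, and use Lemma~\ref{lem:pot} on the left-hand side. In the limit $L\to\infty$, we obtain
\[
s\,\nu(\phi)\leq nP(f+s\phi/n)\leq p(s)-p(0)+C(e^{c_\phi s/n}-1).
\]
The first inequality holds because $h(\nu)+\nu(f)=0$. We conclude by letting $n\to\infty$ and then $s\downarrow0$.
\end{proof}

\begin{remark}
By \eqref{eq:norm}, the potential in \eqref{eq:wg} is unique up to uniform limits of sums of coboundaries. Its class is the limit of the classes of the explicit functions $\ell^{-d}(g_\ell-\log Z_\ell)$.
\end{remark}

\section{Large deviations for quantum spin systems}\label{sec:ld}

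We now place Theorem~\ref{th:main} in the literature and work out its consequences.

\subsection{Earlier results}

Neto\v{c}n\'y and Redig \cite{NR} and Lenci and Rey-Bellet \cite{LRB} obtained large deviation results at high temperature by cluster expansions. Ogata \cite{Og} proved the LDP for finite-range spin chains. Ogata and Rey-Bellet \cite{ORB} proved it for conserved quantities in finite-volume Gibbs states, and for diagonal observables in asymptotically decoupled states. They verify the decoupling of KMS states in one dimension and at high temperature.

The work closest to ours is that of De Roeck, Maes, Neto\v{c}n\'y and Sch\"utz \cite{DMNS}. They show that the classical restriction is a Gibbs measure at high temperature. Under a condition on the measured basis, they show the same at low temperature for weak perturbations of a gapped product ground state. Their conclusion is stronger than \eqref{eq:wg}, but both regimes are perturbative and have a unique phase. Theorem~\ref{th:main} involves no small parameter, and it applies at critical points and in phases with a broken continuous symmetry. Some of the models it covers, such as the transverse-field Ising model measured along the coupling axis, can also be treated through their representation as classical systems with bounded interactions between world lines. The case that needs Proposition~\ref{prop:stab} is the one in which a move changes several spins at once.

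It is natural to try to compare the restriction $\omega_\Lambda$ with $\rho_\Lambda=e^{-\beta H_\Lambda}/\tr e^{-\beta H_\Lambda}$ as operators. Jak\v{s}i\'c, Pillet and Tauber \cite{JPT} call $\omega$ weak Gibbs if
\begin{equation}\label{eq:opwg}
e^{-o(L^d)}\rho_\Lambda\leq\omega_\Lambda\leq e^{o(L^d)}\rho_\Lambda.
\end{equation}
This holds in one dimension and at high temperature \cite{JPT}, and for free lattice fermions \cite{JPS}. The underlying bounds on the imaginary-time dynamics are not available in general \cite{Bo}, and Pettinari \cite{Pe} and Wesle \cite{We} have recently shown that \eqref{eq:opwg} can fail for finite-range interactions. Our proof does not use \eqref{eq:opwg}.

\subsection{The large deviation principle}

A sequence of random variables $Y_L$ satisfies the LDP with speed $L^d$ and lower semicontinuous rate function $I$ if, for all Borel sets $B$,
\[
-\inf_{\operatorname{int}B}I\leq\liminf_{L\to\infty}L^{-d}\log{\mathbb P}(Y_L\in B)\leq\limsup_{L\to\infty}L^{-d}\log{\mathbb P}(Y_L\in B)\leq-\inf_{\overline B}I.
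\]
Let $\sigma^L$ be the periodic extension of $\sigma_{Q_L}$, and let $R_L=L^{-d}\sum_{x\in Q_L}\delta_{T^x\sigma^L}$. Under the uniform product measure, $R_L$ satisfies the LDP on the compact space of invariant measures, with rate function $\log q-h(\nu)$ \cite{FO,Ol}.

\begin{proof}[Proof of Corollary~\ref{cor:ldp}]
By \eqref{eq:wg}, the density of $\mu_\omega$ on $\cA^{Q_L}$ with respect to the uniform measure is $\exp\big(L^d(\log q+R_L(f)+o(1))\big)$, uniformly in $\sigma$. By Varadhan's lemma \cite{DZ}, $R_L$ satisfies the LDP under $\mu_\omega$ with rate function
\begin{equation}\label{eq:level3}
I(\nu)=-h(\nu)-\nu(f).
\end{equation}
Since $R_L(\phi)-L^{-d}S_L\phi\to0$ uniformly, the contraction principle gives the LDP for $L^{-d}S_L\phi$ with $I_\phi(a)=\min\{I(\nu):\nu(\phi)=a\}$. This function is convex, because $I$ is affine, and its Legendre transform is $t\mapsto P(f+t\phi)$. This proves \eqref{eq:rate}. The zeros of $I$ are the equilibrium measures of $f$, which are identified in Theorem~\ref{th:main}.
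\end{proof}

\begin{remark}
The proof gives the LDP for the whole empirical field. Integrating \eqref{eq:wg} also shows that the specific relative entropy of any invariant measure $\nu$ with respect to $\mu_\omega$ exists and equals \eqref{eq:level3}. It vanishes if and only if $\nu$ is the classical restriction of an equilibrium state.
\end{remark}

\subsection{Examples and periodic states}\label{sec:examples}

The following sign-free interactions are unconstrained. In each case one may add an arbitrary diagonal interaction of finite range.

\begin{enumerate}
\item {\em Models with a transverse field.} If the graph of $\Phi(\{0\})$ on $\cA$ is connected, there is only one sector. The other terms may be any sign-free terms of finite range.

\item {\em Lattice bosons.} Let $\cA=\{0,\dots,q-1\}$ and $\varrho(a,b)=|a-b|$. Assume that $\Phi$ conserves the particle number $\sum_x\sigma_x$, and that a particle can always hop to a neighboring site that is not full. The sectors of a cube are the level sets of the particle number. The distance from a configuration with $n$ particles to the level $n'$ is $|n-n'|$, so \eqref{eq:equi} holds.

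\item {\em XYZ models.} In the eigenbasis of $\sS^3$, with the same metric, consider the spin-$s$ Hamiltonian
\[
H=-\sum_{\langle xy\rangle}\big(J_1\sS^1_x\sS^1_y+J_2\sS^2_x\sS^2_y+J_3\sS^3_x\sS^3_y\big)-h_3\sum_x\sS^3_x.
\]
The off-diagonal part of a bond is
\[
-\tfrac14(J_1+J_2)(\sS^+_x\sS^-_y+\sS^-_x\sS^+_y)-\tfrac14(J_1-J_2)(\sS^+_x\sS^+_y+\sS^-_x\sS^-_y),
\]
which is sign-free if $J_1\geq|J_2|$. If $J_1=J_2>0$, we are in case 2. If $J_1=-J_2>0$, the sectors are obtained from those of case 2 by reversing the spins on one sublattice, which is an isometry. If $J_1>|J_2|$, the sectors are the two parity classes, and each configuration is at distance $1$ from the other class. If $J_1=J_2=0$, the sectors are points.

The condition $J_1\geq|J_2|$ is no restriction. Rotating all spins by $\pi/2$ about the third axis exchanges $J_1$ and $J_2$. Rotating the spins of one sublattice by $\pi$ about this axis changes the signs of both. These rotations preserve classical restrictions, and they map periodic states to periodic states.

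\item {\em Moves given by isometries.} The orbits of a group of isometries of $(\cA^{Q_r},D)$ are equidistant. This covers spin-$\frac12$ models whose off-diagonal terms are negative multiples of products of first Pauli matrices, as in Ising gauge theory, and models whose off-diagonal terms are negative multiples of permutations of sites.
\end{enumerate}
On the other hand, the model in which a spin can flip only next to an up spin is not unconstrained. There the all-down configuration is a sector on its own, and its distance to the points of the other sector is not constant.

\begin{remark}\label{rem:periodic}
Periodic states and periodic observables are reduced to invariant ones by grouping the sites into cubes of side $n$. The grouped interaction is sign-free. It is also unconstrained, because \eqref{eq:equi} extends to every cube of side at least $r$. Indeed, let $a,b$ be joined by an edge in such a cube, so that they are related by a move on a tile $X$ inside it. Let $a'$ be a point of a sector $\Sigma$ closest to $a$. By \eqref{eq:equi}, we can modify $a'$ on $X$, within its sector, to obtain $b'$ with $D(b,b')\leq D(a,a')$. Hence $D(b,\Sigma)\leq D(a,\Sigma)$, and equality follows by symmetry.
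\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:heis}]
A global rotation preserves $H$ and maps periodic KMS states to periodic KMS states. We may thus assume that $\mathbf n$ is the third axis. After the rotations of case 3, the interaction is sign-free and unconstrained. Let $n$ be a common period of the rotated state and of the observable. By Remark~\ref{rem:periodic} and Corollary~\ref{cor:ldp}, the LDP holds along the multiples of $n$. Rounding $L$ to a multiple of $n$ changes the average by $O(1/L)$ uniformly, so the LDP holds along all $L$.
\end{proof}

For the antiferromagnet, the rate function of the staggered magnetization therefore vanishes exactly on $[-m^*,m^*]$, where $m^*$ is the spontaneous staggered magnetization. By Dyson, Lieb and Simon \cite{DLS}, $m^*>0$ at low temperature if $d\geq3$ and $s\geq1$.

\section{An extension and open questions}\label{sec:further}

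\subsection{Beyond the diagonal}\label{sec:nondiag}

We say that $\omega$ is a {\em sign-free limit} if it is a weak-$*$ limit of Gibbs states of Hamiltonians $H_{\Gamma_n}+H'_n$ on finite sets $\Gamma_n\uparrow\zz^d$, where $H_n'$ has real non-positive off-diagonal entries and acts on sites whose distance to the origin tends to infinity. Free, periodic and classical boundary conditions are of this type. Such a state need not be translation invariant. It satisfies \eqref{eq:opwg} when both sides are evaluated on vectors with non-negative coordinates.

\begin{theorem}\label{th:cone}
Let $\Phi$ be sign-free and unconstrained, and let $\omega$ be a sign-free limit. Then
\begin{equation}\label{eq:cone}
\sup_{v\succeq0,\ v\neq0}\left|\log\frac{\langle v|\omega_{Q_L}|v\rangle}{\langle v|\rho_{Q_L}|v\rangle}\right|=o(L^d),
\end{equation}
and \eqref{eq:wg} holds. Moreover, let $\Psi$ be any translation-invariant sign-free interaction of finite range, with Hamiltonians $H^\Psi_\Lambda$. Then the limit
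\begin{equation}\label{eq:cgf}
\lim_{L\to\infty}L^{-d}\log\omega\big(e^{-tH^\Psi_{Q_L}}\big)
\end{equation}
exists for all $t\geq0$, and it is the same for all sign-free limits.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:finite}, $\omega$ satisfies \eqref{eq:sandwich}. Together with Lemma~\ref{lem:pot}, this gives \eqref{eq:wg}. By Proposition~\ref{prop:stab} with $K=K_\Lambda$ and $W=W_\partial$, it also gives
\begin{equation}\label{eq:cone2}
\langle v|\omega_\Lambda|v\rangle=e^{o(L^d)}\|e^{K_\Lambda}v\|^2/Z_L,\quad\text{uniformly in }v\succeq0.
\end{equation}
The choice of $c$ ensures that $K_\Lambda\preceq c|\cX|\one-\frac\beta2H_\Lambda\preceq K_\Lambda+W_\partial$, and $\|W_\partial\|\leq CL^{d-1}$. So \eqref{eq:cone2} also holds with $\rho_\Lambda$ in place of $\omega_\Lambda$, which proves \eqref{eq:cone}.

For \eqref{eq:cgf}, we may subtract a constant from each non-zero $\Psi(Y)$ and assume that $-\Psi(Y)\succeq0$. We have $e^{-tH_\Lambda^\Psi}=\sum_\sigma|v_\sigma\rangle\langle v_\sigma|$ with $v_\sigma=e^{-tH^\Psi_\Lambda/2}|\sigma\rangle\succeq0$. By \eqref{eq:cone2}, it suffices to show that $L^{-d}a_L$ converges, where $a_L=\log\tr(e^{-tH^\Psi_\Lambda}e^{2K_\Lambda})$. Removing terms decreases both exponentials entrywise, so $a_L\geq\lfloor L/\ell\rfloor^da_\ell$. Since $a_L=O(L^d)$, it follows that $L^{-d}a_L\to\sup_\ell\ell^{-d}a_\ell$.
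\end{proof}

The terms of $\Psi$ need not commute with each other or with $\Phi$. The limit \eqref{eq:cgf} gives the usual exponential upper bound on the lower tail of $L^{-d}H^\Psi_{Q_L}$. It does not give a full LDP, since negative $t$ are not covered.

\subsection{Two open questions}

{\bf Open question:} For the Heisenberg model at low temperature, can $f$ be chosen so that the error in \eqref{eq:wg} is $O(L^{d-1})$ before normalization?

Our proof gives no useful rate. The thresholds $\theta_i$ in Proposition~\ref{prop:stab} decrease like the inverse of a tower of exponentials, and Proposition~\ref{prop:cuneo} only produces a continuous function.

\medskip
\noindent{\bf Open question:} Does the operator inequality \eqref{eq:opwg} hold for the Heisenberg model at all temperatures?

Theorem~\ref{th:cone} proves it on the cone of non-negative vectors for sign-free limits. By \cite{Pe,We}, a positive answer would have to use specific features of the model.

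\begin{thebibliography}{99}\small

\bibitem{AN} M.~Aizenman and B.~Nachtergaele. Geometric aspects of quantum spin states. {\em Commun. Math. Phys.} {\bf 164} (1994), 17--63.

\bibitem{Bo} G.~Bouch. Complex-time singularity and locality estimates for quantum lattice systems. {\em J. Math. Phys.} {\bf 56} (2015), 123303.

\bibitem{BR} O.~Bratteli and D.~W. Robinson. {\em Operator Algebras and Quantum Statistical Mechanics II} (Springer, New York, 1981).

\bibitem{BDOT} S.~Bravyi, D.~P. DiVincenzo, R.~Oliveira, and B.~M. Terhal. The complexity of stoquastic local Hamiltonian problems. {\em Quantum Inf. Comput.} {\bf 8} (2008), 361--385.

\bibitem{BI} R.~Brice\~no and G.~Iommi. Additive realizations of asymptotically additive set maps. Preprint.

\bibitem{Cu} N.~Cuneo. Additive, almost additive and asymptotically additive potential sequences are equivalent. {\em Commun. Math. Phys.} {\bf 377} (2020), 2579--2595.

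\bibitem{DMNS} W.~De~Roeck, C.~Maes, K.~Neto\v{c}n\'y, and M.~Sch\"utz. Locality and nonlocality of classical restrictions of quantum spin systems with applications to quantum large deviations and entanglement. {\em J. Math. Phys.} {\bf 56} (2015), 023301.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. {\em Large Deviations Techniques and Applications}, 2nd edition (Springer, New York, 1998).

\bibitem{DLS} F.~J. Dyson, E.~H. Lieb, and B.~Simon. Phase transitions in quantum spin systems with isotropic and nonisotropic interactions. {\em J. Stat. Phys.} {\bf 18} (1978), 335--383.

\bibitem{FO} H.~F\"ollmer and S.~Orey. Large deviations for the empirical field of a Gibbs measure. {\em Ann. Probab.} {\bf 16} (1988), 961--977.

\bibitem{Gi} J.~Ginibre. Existence of phase transitions for quantum lattice systems. {\em Commun. Math. Phys.} {\bf 14} (1969), 205--234.

\bibitem{Is} R.~B. Israel. {\em Convexity in the Theory of Lattice Gases} (Princeton University Press, Princeton, 1979).

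\bibitem{JPS} V.~Jak\v{s}i\'c, C.-A. Pillet, and A.~Szczepanek. Entropy maximization and weak Gibbsianity of quasi-free fermionic states. {\em arXiv:2603.14020}.

\bibitem{JPT} V.~Jak\v{s}i\'c, C.-A. Pillet, and C.~Tauber. Approach to equilibrium in translation-invariant quantum systems: some structural results. {\em Ann. Henri Poincar\'e} {\bf 25} (2024), 715--749.

\bibitem{LRB} M.~Lenci and L.~Rey-Bellet. Large deviations in quantum lattice systems: one-phase region. {\em J. Stat. Phys.} {\bf 119} (2005), 715--746.

\bibitem{Li} T.~M. Liggett. {\em Interacting Particle Systems} (Springer, New York, 1985).

\bibitem{NR} K.~Neto\v{c}n\'y and F.~Redig. Large deviations for quantum spin systems. {\em J. Stat. Phys.} {\bf 117} (2004), 521--547.

\bibitem{Og} Y.~Ogata. Large deviations in quantum spin chains. {\em Commun. Math. Phys.} {\bf 296} (2010), 35--68.

\bibitem{ORB} Y.~Ogata and L.~Rey-Bellet. Ruelle--Lanford functions for quantum spin systems. {\em arXiv:1009.4491}.

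\bibitem{Ol} S.~Olla. Large deviations for Gibbs random fields. {\em Probab. Theory Related Fields} {\bf 77} (1988), 343--357.

\bibitem{Pe} L.~Pettinari. A finite-range, translation-invariant counterexample to weak Gibbsianity. {\em arXiv:2610.41871}.

\bibitem{Ru} D.~Ruelle. {\em Thermodynamic Formalism}, 2nd edition (Cambridge University Press, Cambridge, 2004).

\bibitem{We} M.~Wesle. A counterexample to the weak Gibbs and regularity conjectures. {\em arXiv:2611.06617}.

\bibitem{Yu} M.~Yuri. Weak Gibbs measures for intermittent systems and weakly Gibbsian states in statistical mechanics. {\em Commun. Math. Phys.} {\bf 241} (2003), 453--466.

\end{thebibliography}
\end{document}
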